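\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\title{The number of transitive nonpropelinear perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code is transitive if it is an orbit of a group of isometries, and propelinear if this group can be chosen to act regularly on it. Mogilnykh and Solov'eva found five inequivalent transitive nonpropelinear perfect codes of each admissible length $n\ge 255$. We prove that the number of such codes is $2^{5n^2/64+o(n^2)}$. We also prove that the number of all transitive perfect codes is $2^{n^2/8+o(n^2)}$, so the lower bound of Krotov and Potapov has the right exponent and almost all transitive perfect codes are propelinear. The same results hold for extended perfect codes.

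\medskip\noindent
\emph{Keywords:} perfect code, Vasil'ev code, transitive action, regular action, asymptotic enumeration. \emph{MSC:} 94B25, 20B25.
\end{abstract}

\section{Introduction}

A code of length $n$ is a subset of the space $F_2^n$ with the Hamming distance. We identify a vector with its support and write $\wt(x)$ for its weight. A code is \emph{perfect} if the balls of radius 1 around its codewords partition the space; its length is then $2^r-1$. Appending a parity check gives an \emph{extended perfect} code of length $2^r$. All codes below contain the zero vector.

An automorphism $g=(x,\pi)$ of $F_2^n$ acts by $g(y)=x+\pi(y)$, where $\pi$ is a permutation of the coordinates. Two codes are \emph{equivalent} if an automorphism maps one onto the other, and $\Aut(C)$ is the group of automorphisms preserving $C$. The code $C$ is \emph{transitive} if $\Aut(C)$ is transitive on $C$. It is \emph{propelinear} if some subgroup of $\Aut(C)$ is regular on $C$, see \cite{Rifa,PhelpsRifa}.

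Potapov \cite{Pot} constructed a family of transitive extended perfect codes whose size is exponential in $\sqrt n$, and these codes were shown to be propelinear in \cite{BMRS2}. Using quadratic functions in the Vasil'ev construction, Krotov and Potapov \cite{KP} obtained $2^{n^2/8-O(n\log n)}$ inequivalent propelinear perfect codes. They also gave the upper bound $2^{(1+o(1))(n\log n)^2}$ for the number of transitive codes. Since $\Aut(F_2^n)$ embeds in $S_{2n}$, the enumeration of the subgroups of the symmetric group by Roney-Dougal and Tracey \cite{RDT} lowers this to $2^{n^2/4+o(n^2)}$.

The question whether a transitive perfect code must be propelinear was raised in \cite{BMRS} and answered by Mogilnykh and Solov'eva \cite{MS}. They found by computer the unique transitive nonpropelinear perfect code of length 15. The Mollard construction then gave them one such code of each admissible length $n\ge15$, and five inequivalent ones for $n\ge255$. We know of no later improvement of this bound, and of no earlier example of a transitive nonpropelinear extended perfect code.

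Our aim is to find the asymptotics of the logarithms of both numbers. We prove that, up to equivalence, there are
$$2^{5n^2/64+o(n^2)}\ \text{ transitive nonpropelinear}\quad\text{and}\quad 2^{n^2/8+o(n^2)}\ \text{ transitive}$$
perfect codes of length $n$, and likewise for extended perfect codes. The proofs use no computation. They apply to large $n$ and do not improve the bounds of \cite{MS} at small lengths.

Section 2 contains notation and elementary facts. In Section 3 we construct the nonpropelinear codes. Section 4 is devoted to a counting lemma for subgroups of 2-groups. In Section 5 we use it to obtain the upper bounds and prove the main result, Theorem \ref{main}.

\section{Preliminaries and notations}

Logarithms are binary. We write $x\cdot y$ for the inner product, $x*y$ for the coordinatewise product, $e_i$ for a unit vector and $\one$ for the all-one vector. The \emph{dual} $C^\perp$ consists of the vectors orthogonal to all codewords, and the \emph{kernel} is $\Ker(C)=\{x:x+C=C\}$.

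The permutation $\pi_g=\pi$ is the \emph{rotation} of $g=(x,\pi)$. We put $\wt(g)=\wt(g(0))$, so that $\wt(g^{-1})=\wt(g)$ and $\wt(gh)\le\wt(g)+\wt(h)$. A group $G$ of automorphisms acts on the coordinates through its rotations, and the orbits of this action are its \emph{coordinate orbits}. The stabilizer $\St(G)$ of the zero vector consists of coordinate permutations. The \emph{symmetry group} of $C$ is $\Sym(C)=\St(\Aut(C))$. The commutator subgroup of $G$ is denoted by $G'$.

\subsection{Vasil'ev code}

Let $D$ be an extended perfect code of length $m$, and let $f:D\to F_2$ satisfy $f(0)=0$. The \emph{Vasil'ev code} \cite{Vas}
$$V(D,f)=\{(x,x+z): z\in D,\ x\in F_2^m,\ \one\cdot x=f(z)\}$$
is an extended perfect code of length $2m$. We call the sets $\{i,i+m\}$ \emph{pairs}. The automorphisms of $F_2^{2m}$ whose rotations permute the pairs are exactly the maps
$$[g,v,b]:(x,x+z)\mapsto(x',x'+g(z)),\qquad x'=b+\pi_g(x+v*z),$$
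where $g\in\Aut(F_2^m)$ and $v,b\in F_2^m$. In particular, $\tau_v=[1,v,0]$ interchanges $i$ and $i+m$ for all $i\in v$. Substitution gives
\begin{equation}\label{prod}
[g,v,b][g',v',b']=[\,gg',\ v'+\pi_{g'}^{-1}(v),\ b+\pi_g(b'+v*g'(0))\,].
\end{equation}
Since $\one\cdot x'=\one\cdot x+v\cdot z+\one\cdot b$, we have the following criterion, which is known for non-extended codes \cite{MShom}.

\begin{lemma}\label{vas}
The map $[g,v,b]$ preserves $V(D,f)$ if and only if $g\in\Aut(D)$ and $f(g(z))=f(z)+v\cdot z+\one\cdot b$ for all $z\in D$.
\end{lemma}

\subsection{Automorphism group of an extended perfect code}

The codewords of weight 4 of an extended perfect code are its \emph{quadruples}. Any three coordinates lie in exactly one quadruple. The automorphism group of a perfect code is identified with the stabilizer of the added coordinate in the automorphism group of its extension.

\begin{lemma}\label{basic}
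Let $C$ be an extended perfect code of length $n$.
\begin{enumerate}
\item A nonidentity symmetry of $C$ fixes at most $n/2$ coordinates, and $|\Sym(C)|\le n^{1+\log n}$.
\item Let $G\le\Aut(C)$ be transitive on $C$, and let $G_1\le G$ have index at most $M$. Then every coset of $G_1$ contains an element of weight at most $4M$, and $G_1$ is generated by elements of weight at most $8M+4$.
\item There is a set $E_1$ of $O(n^{2/3})$ coordinates such that every $p\notin E_1$ lies in a quadruple whose other three points are in $E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Call a set of coordinates closed if it contains every quadruple that it meets in at least three points. Let $X\subsetneq Y$ be nonempty closed sets, $i\in X$ and $p\in Y\setminus X$. For $j\in X\setminus\{i\}$, the fourth points of the quadruples through $p,i,j$ are distinct and lie in $Y\setminus(X\cup\{p\})$. Hence $|Y|\ge2|X|$. The fixed points of a symmetry form a closed set, which proves the first claim. Moreover, some set of at most $1+\log n$ coordinates lies in no proper closed set, and a symmetry is determined by their images.

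2. Let $g\in G$ and $x=g(0)\ne0$. Deleting three ones from $x$ gives a vector adjacent to a codeword $y$, with $\wt(y)<\wt(x)$ and $\wt(x+y)=4$. If $h\in G$ and $h(0)=y$, then $\wt(h^{-1}g)=4$. By induction, $G$ is generated by its elements of weight at most 4. Every coset of $G_1$ contains a product of fewer than $M$ such elements, and Schreier's lemma gives the generators of $G_1$.

3. Fix a coordinate $i$ and select every coordinate independently with probability $n^{-1/3}$. For $p\ne i$, the quadruples through $i$ and $p$ split the other coordinates into $(n-2)/2$ sets of size 2. The probability that none of these sets is selected entirely is $(1-n^{-2/3})^{(n-2)/2}=o(1/n)$. So the selected set, together with $i$, is suitable with probability tending to 1.
\end{proof}

\begin{lemma}\label{split}
Let $C$ be an extended perfect code of length $n$, and let $G\le\Aut(C)$ be transitive on $C$. If $G$ has more than $n/4$ coordinate orbits of size 2, then $G$ has a subgroup regular on $C$.
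\end{lemma}

\begin{proof}
On the union of these orbits $G$ induces an elementary abelian 2-group $\bar G$. By Lemma \ref{basic}, the map $\St(G)\to\bar G$ is injective. Choose a complement to its image in $\bar G$. The preimage of this complement in $G$ meets $\St(G)$ trivially and has order $|G:\St(G)|=|C|$.
\end{proof}

\section{Transitive nonpropelinear Vasil'ev codes}

We apply the Vasil'ev construction twice, both times with quadratic functions as in \cite{KP}. The obstruction to a regular subgroup will be the square of a single automorphism, an idea taken from the ``incorrect inverse'' of \cite{MS}. Throughout this section $n=2m=4k$ is a sufficiently large power of 2.

Let $\cH$ be the extended Hamming code of length $k$. Its coordinates are the points of a binary affine space, its quadruples are the planes, and $\cH^\perp$ consists of $0$, $\one$ and the hyperplanes. Fix a hyperplane $\eta$ and two disjoint sets $\alpha,\beta$ of size $s=\lfloor\sqrt k\rfloor$ outside $\eta$. For $w\in F_2^k$ write $\hat w=(w,w)$. Put
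$$\lambda(y)=(\alpha\cdot y)(\beta\cdot y),\qquad D=V(\cH,\lambda),\qquad \sigma=\tau_{\alpha+\eta},\qquad \rho=\tau_\beta,$$
$$K=\{z\in D:\hat\alpha\cdot z=\hat\beta\cdot z=0\},\qquad d=\log m+3.$$

\begin{lemma}\label{base}
\begin{enumerate}
\item $D^\perp=\{\hat h:h\in\cH^\perp\}$.
\item $K$ is a subspace of codimension $d$ in $F_2^m$, and $K^\perp$ has no nonzero vector of weight at most 4.
\item The maps $g_z=(z,\sigma^{\hat\beta\cdot z}\rho^{\hat\alpha\cdot z})$, $z\in D$, form a subgroup $\Gamma$ of $\Aut(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $(c,c')\in D^\perp$. Orthogonality to the words $(x,x)$ with $\one\cdot x=0$ gives $c+c'\in\{0,\one\}$. If $c+c'=\one$, then $\lambda(y)=c'\cdot y$ on $\cH$. This is impossible, because $\alpha$ and $\beta$ are independent modulo $\cH^\perp$. So $c=c'\in\cH^\perp$. The converse is clear.

2. The set $K$ consists of the words $(x,x+y)$ with $y\in\cH$ and $\one\cdot x=\alpha\cdot y=\beta\cdot y=0$. Thus $K^\perp=D^\perp\oplus\langle\hat\alpha,\hat\beta,(\one,0)\rangle$, and its nonzero vectors have weight at least $2s$.

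3. For $a\in\cH$ let $v_a=(\beta\cdot a)(\alpha+\eta)+(\alpha\cdot a)\beta$. As $\eta\in\cH^\perp$, we have $\lambda(y+a)=\lambda(y)+v_a\cdot y+\lambda(a)$ on $\cH$. If $z=(b,b+a)\in D$, then $g_z=[(a,1),v_a,b]$, which preserves $D$ by Lemma \ref{vas}. Since $v_a$ is linear in $a$, these maps form a group by (\ref{prod}).
\end{proof}

Let $\cA$ be the space of symmetric binary $m\times m$ matrices with zero diagonal that commute with $\sigma$ and $\rho$. Put $u=(\eta,0)$, so that $u+\sigma(u)=\hat\eta$ and $\rho(u)=u$. For $A\in\cA$ define
$$f(z)=\sum_{i<j}A_{ij}z_iz_j+(\hat\beta\cdot z)(u\cdot z),\qquad C_A=V(D,f).$$
For all $z,z'\in F_2^m$ we have
\begin{equation}\label{polar}
f(z+z')=f(z)+f(z')+\Lambda(z)\cdot z',\quad\text{where }\ \Lambda(z)=Az+(\hat\beta\cdot z)u+(u\cdot z)\hat\beta.
\end{equation}

\begin{lemma}\label{trans}
The maps
\begin{equation}\label{lift}
[\,g_z,\ \pi_{g_z}(\Lambda(z))+h,\ b\,],\qquad z\in D,\quad h\in D^\perp,\quad \one\cdot b=f(z),
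\end{equation}
form a subgroup $\Gamma_A$ of $\Aut(C_A)$. The stabilizer of some coordinate in $\Gamma_A$ is transitive on $C_A$.
\end{lemma}

\begin{proof}
Since $\hat\eta\in D^\perp$, we have $f(\pi(z'))=f(z')$ for $z'\in D$ and $\pi\in\langle\sigma,\rho\rangle$. Such a $\pi$ satisfies $\pi^2=1$, so (\ref{polar}) gives
$$f(g_z(z'))=f(z')+\pi_{g_z}(\Lambda(z))\cdot z'+f(z).$$
By Lemma \ref{vas}, the maps (\ref{lift}) are exactly the automorphisms $[g,v,b]$ of $C_A$ with $g\in\Gamma$. Hence they form a group.

The map (\ref{lift}) sends 0 to $(b,b+z)$, which is an arbitrary codeword. Let $i$ be a coordinate of $D$ fixed by $\sigma$ and $\rho$. As $\one\in D^\perp$, we can choose $h$ so that the middle entry of (\ref{lift}) vanishes at $i$. The rotation of (\ref{lift}) then fixes $i$.
\end{proof}

Let $J=\{1,\dots,k\}\setminus(\eta\cup\alpha)$, regarded as a set of coordinates of $D$, and let $q=\lceil\log^2m\rceil$. The points of $J$ are fixed by $\sigma$ and lie in distinct orbits of $\langle\sigma,\rho\rangle$. We call $A\in\cA$ \emph{generic} if
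\begin{itemize}
\item[(i)] for any disjoint $X,Y\subset J$ of size $q$, the $X\times Y$ submatrix of $A$ has rank greater than $4d$;
\item[(ii)] $\Lambda(z)\notin K^\perp$ for every $z$ of weight 4;
\item[(iii)] for every nonidentity $\pi\in\Sym(D)$, the function $f(\pi(z))+f(z)$ is not linear on $K$.
\end{itemize}

\begin{lemma}\label{generic}
A uniformly random $A\in\cA$ is generic with probability $1-o(1)$.
\end{lemma}

\begin{proof}
In this proof, orbits are those of $\langle\sigma,\rho\rangle$.

(i) Each submatrix in question is uniformly random, and at most $2^{8dq}$ matrices of size $q\times q$ have rank at most $4d$. So (i) fails with probability at most $m^{2q}2^{8dq-q^2}=o(1)$.

(ii) Fix $z$ of weight 4 and $i\in z$. The coordinates having the same stabilizer as $i$ in $\langle\sigma,\rho\rangle$ form at least $s$ orbits, and at least $s-4$ of these miss $z$. Take $j$ in such an orbit, and let $A^{(j)}\in\cA$ be the adjacency matrix of the orbit of the edge $\{i,j\}$. The vector $A^{(j)}z$ contains $j$ and is contained in the orbit of $j$. Hence the linear map $A\mapsto Az$ has rank at least $s-4$, and (ii) fails with probability at most $m^42^{d-s+4}=o(1)$.

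(iii) Fix $\pi\ne1$ in $\Sym(D)$. Let $\Theta(A)$ be the bilinear form $z\cdot Az'+\pi(z)\cdot A\pi(z')$ on $K$. By (\ref{polar}), all matrices for which (iii) fails at $\pi$ have the same value of $\Theta(A)$. We show that the linear map $\Theta$ has rank at least $k/2-d-2$. Write $c\wedge c'=cc'^{T}+c'c^{T}$.

Suppose first that $\pi(c)\ne c$ for some orbit $c$. By Lemma \ref{base} there is $z\in K$ with $c\cdot z=1$ and $\pi^{-1}(c)\cdot z=0$. The unions $c'$ of orbits form a space of dimension at least $k$, and $c\wedge c'\in\cA$ for each of them. If $\Theta(c\wedge c')=0$, then substituting $z$ as the first argument gives $c'\in K^\perp+\langle c,\pi^{-1}(c)\rangle$. So the rank is at least $k-d-2$.

Suppose now that $\pi$ preserves all orbits. Then $\pi=\tau_w$ with $0\ne w\subseteq\eta\cup\alpha\cup\beta$. Lemma \ref{vas} gives $w\in\cH^\perp$, so $w=\eta$. Fix $i\in\alpha$. For $j\in\eta$, the matrix $e_i\wedge e_j+e_{i+k}\wedge e_{j+k}$ lies in $\cA$, and $\Theta$ maps it to the form $\hat e_i\wedge\hat e_j$. So the image of $\Theta$ contains all forms $\hat e_i\wedge\hat y$ with $y\subseteq\eta$. Such a form vanishes on $K$ only if $\hat y\in K^\perp+\langle\hat e_i\rangle$. So the rank is at least $k/2-d-1$.

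By Lemma \ref{basic}, (iii) fails with probability at most $m^{1+\log m}2^{d+2-k/2}=o(1)$.
\end{proof}

\begin{lemma}\label{full}
If $A$ is generic, then $\Aut(C_A)=\Gamma_A$.
\end{lemma}

\begin{proof}
The union of any two pairs lies in $\Ker(C_A)$. Any other kernel word of weight 4 has the form $(x,x+z)$ with $\wt(z)=4$. It satisfies $f(z+z')=f(z)+f(z')$ for all $z'\in K$, contrary to (ii). So two coordinates form a pair exactly when they lie together in more than one kernel word of weight 4.

Every symmetry of $C_A$ therefore permutes the pairs and has the form $[\pi,v,0]$ with $\pi\in\Sym(D)$. Lemma \ref{vas} and (iii) give $\pi=1$ and $v\in D^\perp$. Thus the transitive group $\Gamma_A$ contains $\Sym(C_A)$, and so equals $\Aut(C_A)$.
\end{proof}

\begin{proposition}\label{nonprop}
If $A$ is generic, then $C_A$ is not propelinear.
\end{proposition}

\begin{proof}
By Lemma \ref{full}, it suffices to rule out a subgroup $R\le\Gamma_A$ regular on $C_A$. Such a group contains exactly one map (\ref{lift}) for every codeword $(b,b+z)$. For $z=0$ write this map as $[1,\phi(b),b]$. By (\ref{prod}), $\phi$ is a linear map from the even-weight vectors to $D^\perp$. Fix $i_0\in\hat\eta$ and choose $\omega\in F_2^m$ with
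$$\phi(b)_{i_0}=\omega\cdot b\quad\text{for all $b$ of even weight.}$$

We first show that $\omega$ is almost constant on $J$. Let $K_1$ consist of the vectors of $K$ that are orthogonal to $\omega*h$ for all $h\in D^\perp+\langle\hat\beta\rangle$. Its codimension in $F_2^m$ is at most $2d$. For $z,z'\in K_1$, take $r=[g_z,v,b]$ and $r'=[g_{z'},v',b']$ in $R$. Since $g_z$ and $g_{z'}$ are translations, (\ref{prod}) gives
$$rr'=[1,\,0,\,v*z'+v'*z]\,r'r.$$
Hence $\omega\cdot(v*z'+v'*z)=0$. The vectors $v+Az$ and $v'+Az'$ lie in $D^\perp+\langle\hat\beta\rangle$, so this reads
$$\sum_{i,j}A_{ij}(\omega_i+\omega_j)z_iz'_j=0\qquad(z,z'\in K_1).$$
Therefore the matrix $(A_{ij}(\omega_i+\omega_j))$ has rank at most $4d$. By (i), $\omega$ cannot take each of the values 0 and 1 on $q$ points of $J$. So $\omega$ is constant on a set $J_1\subseteq J$ with $|J\setminus J_1|<q$.

Next we find a plane $x\subseteq J_1$ meeting $\beta$ in exactly one point. Choose $i\in\beta\cap J_1$, which is possible as $s>q$, and $j\in J_1\setminus\beta$. The complement of $\eta$ contains $k/4-1$ planes through $i$ and $j$. At most $2s+q$ of them have a further point outside $J_1\setminus\beta$, so some plane $x$ has none.

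The word $z=(x,0)$ lies in $D$ and satisfies $\hat\beta\cdot z=1$ and $\hat\alpha\cdot z=0$. Thus $g_z=(z,\sigma)$, and $g_z^2=1$ because $\sigma$ fixes $J$ pointwise. Choose $b\subseteq J_1$ with $\one\cdot b=f(z)$, and let $r=[g_z,v,b]\in R$. The permutation $\sigma$ fixes $Az$, $\hat\beta$ and every vector of $D^\perp$. So (\ref{polar}) and (\ref{lift}) give $v+\sigma(v)=u+\sigma(u)=\hat\eta$, and by (\ref{prod})
$$r^2=[1,\,\hat\eta,\,v*z].$$
Hence $v*z$ has even weight and $\phi(v*z)=\hat\eta$, so $\omega\cdot(v*z)=1$. But $v*z\subseteq J_1$ and $\omega$ is constant on $J_1$, so $\omega\cdot(v*z)=0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{lower}
For $n=2^r\to\infty$ there are at least $2^{5n^2/64-O(n^{3/2})}$ inequivalent transitive nonpropelinear extended perfect codes of length $n$. The same bound holds for perfect codes of length $n-1$.
\end{theorem}

\begin{proof}
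The dimension of $\cA$ is the number of orbits of $\langle\sigma,\rho\rangle$ on 2-subsets of the coordinates of $D$. This group has $k-4s$ fixed points, and it induces a group of order 2 on the $k$ points of $\hat\eta$. Hence
$$\dim\cA\ge\binom{k-4s}{2}+(k-4s)\frac k2+\frac12\binom k2=\frac{5n^2}{64}-O(n^{3/2}).$$
The code $C_A$ determines $f$ on $K$, and therefore the form $z\cdot Az'$ on $K$. So at most $2^{dm}$ matrices give the same code. An equivalence class contains at most $2^nn!$ codes. The first claim now follows from Lemmas \ref{trans} and \ref{generic} and Proposition \ref{nonprop}.

Deleting the coordinate given by Lemma \ref{trans}, which does not depend on $A$, turns distinct codes $C_A$ into distinct transitive perfect codes. A regular group of automorphisms of such a code would extend to one of $C_A$. This proves the second claim.
\end{proof}

\section{Subgroups of finite 2-groups}

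For subgroups $X,Y$ of a finite group, let $\Pr(X,Y)$ be the probability that independent uniform elements of $X$ and $Y$ commute. We use two known results. The second extends a theorem of P.~M.~Neumann \cite{Neu}.

\begin{proposition}[Schlichting \cite{Sch}; Bergman and Lenstra \cite{BL}]\label{BL}
Let $L\le G$ and $|L:L\cap gLg^{-1}|\le c$ for all $g\in G$. Then $G$ has a normal subgroup $N$ such that $|L:L\cap N|$ and $|N:L\cap N|$ are bounded in terms of $c$ alone.
\end{proposition}

\begin{proposition}[Detomi and Shumyatsky {\cite[Proposition 1.2]{DS}}]\label{DS}
Let $X$ be a subgroup of a finite group $Y$ with $\Pr(X,Y)\ge\delta>0$. Then there are $T\trianglelefteq Y$ and $B\le X$ such that $|Y:T|$, $|X:B|$ and $|[T,B]|$ are bounded in terms of $\delta$ alone.
\end{proposition}

The next lemma places every subgroup of a 2-group, up to bounded index, inside an almost abelian section taken from a short list. Its proof records a few greedily chosen elements. This device is familiar from Sims' enumeration of $p$-groups \cite{Sims} and the enumeration of racks by Ashford and Riordan \cite{AR}.

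\begin{lemma}\label{cont}
For every $\varepsilon>0$ there is an integer $M$ with the following property. Each group $W$ of order $2^w$ has a family of at most $2^{\varepsilon w^2+Mw}$ pairs $(N,U)$, where $N\trianglelefteq U\le W$ and $|U'N:N|\le M$. For every $G\le W$ there are a pair $(N,U)$ in this family, with both members normalized by $G$, and a subgroup $G_1\trianglelefteq G$ of index at most $M$, such that
$$G_1'\le N\le G_1\le U.$$
\end{lemma}

\begin{proof}
Put $c=\lceil2/\varepsilon\rceil$. The word ``bounded'' and all implied constants refer to $\varepsilon$ only. Given $X\le W$, there are $2^{O(w)}$ subgroups $Y\le W$ with $|X:X\cap Y|$ and $|Y:X\cap Y|$ bounded. Indeed, $Y$ is reached from $X$ by a bounded number of passages to a maximal subgroup and adjunctions of an element, and each step has at most $2^w$ outcomes.

\emph{Step 1.} Choose $t\ge0$ and $L=\langle g_1,\dots,g_t\rangle\le G$ maximizing $\log|L|-ct$. Then $t\le w/c$, and
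$$|\langle L,x_1,\dots,x_j\rangle:L|\le2^{cj}\qquad\text{for all }x_1,\dots,x_j\in G.$$
In particular $|L:L\cap gLg^{-1}|\le|\langle L,g\rangle:L|\le2^c$ for $g\in G$. Let $N_1\trianglelefteq G$ be given by Proposition \ref{BL}, and put $\bar G=G/N_1$. As $|L:L\cap N_1|$ is bounded, there is a bounded integer $c_1\ge1$ such that any $j$ elements of $\bar G$ generate a group of order at most $2^{c_1j}$.

\emph{Step 2.} We show that $\Pr(\bar G,\bar G)$ is bounded away from zero. Let $y,x_1,x_2,\dots$ be independent uniform elements of $\bar G$. Let $\theta_j\le c_1j$ be the expectation of $\log|\langle x_1,\dots,x_j\rangle|$, and put $j_0=4c_1+1$. Some $j$ with $j_0\le j<2j_0$ satisfies $\theta_{j+1}-\theta_j\le2c_1$. Put $X=\langle x_1,\dots,x_j\rangle$. By Markov's inequality, with probability at least $1/2$,
$$|X:X\cap yXy^{-1}|\le|\langle X,y\rangle:X|\le2^{4c_1}<2^j.$$
In that event two of the $2^j$ products $x^a=x_1^{a_1}\cdots x_j^{a_j}$, $a\in\{0,1\}^j$, lie in the same left coset of $X\cap yXy^{-1}$. So there are fixed $a\ne b$ such that $x=(x^a)^{-1}x^b$ satisfies $y^{-1}xy\in X$ with probability at least $2^{-2j-1}$.

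For given $x_1,\dots,x_j$, the probability of the last event is at most $2^{c_1j}/|x^{\bar G}|$, where $x^{\bar G}$ is the conjugacy class of $x$. Some $x_i$ occurs exactly once in $x$, so $x$ is uniform and the expectation of $1/|x^{\bar G}|$ is $\Pr(\bar G,\bar G)$. Hence $\Pr(\bar G,\bar G)\ge2^{-c_1j-2j-1}$.

Apply Proposition \ref{DS} with both groups equal to $\bar G$. The largest normal subgroup of $\bar G$ contained in $T\cap B$ has bounded index, and its commutator subgroup has bounded order. Let $G_2$ be its preimage in $G$, and put $N=G_2'N_1\trianglelefteq G$. The indices $|L:L\cap N|$ and $|N:L\cap N|$ are bounded. So, as $G$ varies, there are at most $2^{w^2/c+O(w)}$ possibilities for $N$.

\emph{Step 3.} Let $Y$ be the quotient by $N$ of the normalizer of $N$ in $W$. As long as some $x\in G_2/N$ has $|Y:C_Y(x)|>2^c$, replace $Y$ by the centralizer $C_Y(x)$. The abelian group $G_2/N$ stays inside $Y$, and the process stops after at most $w/c$ steps. Given $N$, there are thus at most $2^{w^2/c+O(w)}$ possibilities for the final $Y$, and $\Pr(G_2/N,Y)\ge2^{-c}$.

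Proposition \ref{DS} gives $T\trianglelefteq Y$ and $B\le G_2/N$ of bounded indices, with $F=[T,B]$ of bounded order. We have $F\trianglelefteq T$. Let $Z/F$ be the centre of $T/F$; then $T\cap B\le Z$ and $Z'\le F$. Let $\tilde Z$ be the preimage of $Z$ in the normalizer of $N$.

The group $G_2\cap\tilde Z$ has bounded index in $G$, so $\tilde Z$ has a bounded number of conjugates under $G$. Let $U$ be their intersection, and let $G_1=G_2\cap U$. Then $G_1$ is the largest normal subgroup of $G$ in $G_2\cap\tilde Z$, so it has bounded index. Also $G_1'\le N\le G_1\le U$ and $U'N/N\le F$.

Finally, given $N$ and $Y$, the group $U$ is determined by $T$, $F$ and a bounded number of conjugating elements. These can be chosen in $2^{O(w)}$ ways. So at most $2^{2w^2/c+O(w)}$ pairs $(N,U)$ arise.
\end{proof}

\section{The number of transitive perfect codes}

Let $C$ be an extended perfect code of length $n$. Let $G\le\Aut(C)$ be a 2-group that is transitive on $C$ and has at most $a$ coordinate orbits of size 2, where $a\le n/2$. Consider the group of all automorphisms of $F_2^n$ whose rotations preserve every coordinate orbit of $G$, and let $W$ be a Sylow 2-subgroup of it containing $G$. Then $|W|\le2^{2n}$.

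Fix $\varepsilon>0$ and take $M,N,U,G_1$ from Lemma \ref{cont}. By Lemma \ref{basic}, choose $h_1,\dots,h_M\in G$ of weight at most $4M$ that represent all cosets of $G_1$, with repetitions allowed. The estimates below depend on $\varepsilon$ but are uniform in $G$.

\begin{lemma}\label{frame}
There is a union $E$ of coordinate orbits of $G$ with the following properties, where $P$ is the pointwise stabilizer of $E$ in $\St(U)$.
\begin{enumerate}
\item $P\cap U'=1$ and $|\St(U):P|\le2^{o(n)}$.
\item $h_i(0)\subseteq E$ for all $i$.
\item For every $p\notin E$ there is $g_p\in G_1$ with $\wt(g_p)\le4M+4$ and $g_p(0)\setminus E=\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|U':U'\cap N|\le M$ and $N\le\Aut(C)$, we have $|\St(U')|\le M|\Sym(C)|$. By Lemma \ref{basic}, there is therefore a set $E_0$ of $O(\log^2n)$ coordinates whose pointwise stabilizer in $\St(U')$ is trivial. Take $E_1$ from Lemma \ref{basic}. Let $E$ be the union of the coordinate orbits of $G$ that meet $E_0$, $E_1$ or some $h_i(0)$. Then $P\cap U'=1$, and statement 2 holds.

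For $p\notin E$ take $g\in G$ such that $g(0)$ is a quadruple with $g(0)\setminus E=\{p\}$. For a suitable $i$, the element $g_p=gh_i^{-1}$ lies in $G_1$. It satisfies statement 3, because $h_i^{-1}(0)\subseteq E$ and $E$ is invariant.

It remains to bound the index. Let $\Omega$ be a coordinate orbit of $G_1$ and $i\in\Omega$. Among the generators of $G_1$ of weight at most $8M+4$, we can find $x_1,\dots,x_l$, with $l\le\log n$, that generate a group transitive on $\Omega$. Indeed, we add generators one at a time so as to enlarge the orbit of $i$, and the size of this orbit is always a power of 2. The set
$$\{i\}\cup E_0\cup\bigcup_{j\le l}\bigl(x_j(0)\cup\pi_{x_j}(E_0)\bigr)$$
has size $O(\log^3n)$. Suppose that $\pi\in\St(U)$ fixes it pointwise. Then $x_j^{-1}\pi x_j\pi^{-1}\in U'$ fixes the zero vector and every point of $E_0$, so it is trivial. Thus $\pi$ commutes with all $x_j$, and hence fixes $\Omega$ pointwise.

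So the pointwise stabilizer of $\Omega$ has index $2^{O(\log^4n)}$ in $\St(U)$. As $E$ is a union of $O(n^{2/3})$ coordinate orbits of $G_1$, we get $\log|\St(U):P|=O(n^{2/3}\log^4n)$.
\end{proof}

The group $P$ is abelian, since $P'\le P\cap U'$. It therefore induces a regular group on each of its coordinate orbits. As $j\le2^{j-1}$ for all $j\ge0$, this gives
\begin{equation}\label{size}
|P|\le2^{n/2}.
\end{equation}
If $g\in G$ and $\pi\in P$ fixes the vector $g(0)$, then $g^{-1}\pi g\in P$, because $G$ normalizes $U$ and preserves $E$. If moreover $g\in G_1$, then $g^{-1}\pi g\pi^{-1}\in P\cap U'$. Hence
\begin{equation}\label{comm}
\pi\in P\text{ commutes with }g\in G_1\quad\Longleftrightarrow\quad\pi(g(0))=g(0).
\end{equation}

Let $G_E=\{g\in G:g(0)\subseteq E\}$. This subgroup normalizes $P$, and $G=G_1G_E$. For a set $X$ of coordinates outside $E$, let $P(X)$ be the subgroup of $P$ fixing all points $\pi_h(p)$ with $p\in X$ and $h\in G_E$. It is also normalized by $G_E$.

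\begin{lemma}\label{few}
There is a set $X$ with $|X|\le(n+2a)/4$ and $P(X)=1$.
\end{lemma}

\begin{proof}
Let $B(X)\supseteq E$ be the set of coordinates fixed by $P(X)$. We first note that
\begin{equation}\label{closed}
g\in G,\quad g(0)\subseteq B(X)\quad\Longrightarrow\quad\pi_g(B(X))=B(X).
\end{equation}
Indeed, write $g=g'h$ with $g'\in G_1$ and $h\in G_E$. The vectors $g(0)$ and $g'(0)$ agree outside $E$, so $g'$ centralizes $P(X)$ by (\ref{comm}). Hence $g$ normalizes $P(X)$, and $\pi_g$ preserves its set of fixed points.

Let $S$ be the union of the coordinate orbits of $G$ of size at most 2. All other orbits have size divisible by 4. Start with a set $X$ containing one point of each orbit of size 2 outside $E$. Since $P\le W$ preserves the orbits, $B(X)\supseteq S$. We claim that, as long as $P(X)\ne1$, one can add a point $p$ to $X$ so that the integer $\lceil|B(X)\setminus S|/4\rceil$ increases. Put $B=B(X)$ and $Q=P(X)$.

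If $B$ is invariant under $G$, then $|B\setminus S|$ is divisible by 4, and any $p\notin B$ will do.

Suppose that the stabilizer $G^*$ of $B$ in $G$ is a proper subgroup. Then $g_p\notin G^*$ for some $p\notin B$. To see this, assume the contrary. The group $G^*$ acts by isometries on the cube obtained by deleting the coordinates of $B$. The orbit of zero contains all neighbours of zero, so the action is transitive. For any $g\in G$ there is then $h\in G^*$ with $h^{-1}g(0)\subseteq B$. By (\ref{closed}) we get $h^{-1}g\in G^*$, so $G^*=G$, a contradiction.

Take such a point $p$, and a point $b\in B$ with $p'=\pi_{g_p}(b)\notin B$. Note that $b\notin E$. Put $\tilde B=B(X\cup\{p\})$. Applying (\ref{closed}) to $\tilde B$ and $g_p$ gives $p,p'\in\tilde B\setminus B$. Since $P$ is abelian, $\tilde B\setminus B$ is a union of nontrivial orbits of the 2-group $Q$.

Assume that $|\tilde B\setminus B|<4$. Then $\tilde B\setminus B$ is a single orbit of size 2, so $Q$ fixes the vector $e_p+e_{p'}$, whether or not $p=p'$. This vector agrees with $g_pg_b(0)$ outside $E$. Thus $Q$ fixes both $g_pg_b(0)$ and $g_b(0)$. By (\ref{comm}), $Q$ centralizes $g_pg_b$ and $g_b$, and therefore $g_p$. So $Q$ fixes $g_p(0)$, and hence $p$, contrary to $p\notin B$. We conclude that $|\tilde B\setminus B|\ge4$, which proves the claim.

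Thus we reach $P(X)=1$ after at most $(n-|S|)/4$ additions. If $G$ has $a'\le a$ orbits of size 2, then $|X|\le a'+(n-2a')/4\le(n+2a)/4$.
\end{proof}

\begin{theorem}\label{upper}
Let $0\le a\le n/2$. The number of 2-subgroups $G$ of $\Aut(F_2^n)$ that have at most $a$ coordinate orbits of size 2, and for which the orbit of the zero vector is an extended perfect code, is at most
$$2^{(n^2+4a^2)/16+o(n^2)}.$$
\end{theorem}

\begin{proof}
We keep the notation above and put $t_0=(n+2a)/4$, so that $n/4\le t_0\le n/2$. Take $X$ from Lemma \ref{few}. Starting from $P_0=P$, choose $p_1,p_2,\ldots\in X$ successively so that $P_j=P_{j-1}\cap P(\{p_j\})$ is as small as possible. Stop when $P_t=1$; then $t\le t_0$.

Put $\mu_j=\log|P_{j-1}:P_j|$. Since $|P_j:P_j\cap P(\{p\})|$ does not increase with $j$, we have $\mu_1\ge\dots\ge\mu_t\ge1$. Let $\nu_i$ be the number of $j$ with $\mu_j\ge i$. Then $\nu_i\le t_0$, and $\sum_i\nu_i=\log|P|\le n/2$ by (\ref{size}). By convexity, $\sum_i\nu_i^2\le t_0^2+(n/2-t_0)^2$. Therefore
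\begin{equation}\label{sum}
\sum_{j=1}^t\log|P_{j-1}|=\sum_{j=1}^tj\mu_j=\sum_i\frac{\nu_i(\nu_i+1)}2\le\frac{n^2+4a^2}{16}+\frac n4.
\end{equation}

For $0\le j\le t$, let $U_j/N$ be the centralizer in $U/N$ of the elements $h_ig_{p_l}h_i^{-1}N$ with $i\le M$ and $l\le j$. Since $G_1/N$ is abelian, we have $G_1\le U_j$, and these elements include all conjugates of $g_{p_l}N$ under $G$.

We claim that $U_j\cap P\le P_j$. Let $\pi\in U_j\cap P$, $h\in G_E$, $l\le j$ and $g=hg_{p_l}h^{-1}$. Then $\pi g\pi^{-1}\in gN\subseteq G$, so $\pi(g(0))$ is a codeword. As $g(0)\setminus E=\{\pi_h(p_l)\}$, the codewords $g(0)$ and $\pi(g(0))$ are at distance at most 2. Hence they coincide, and $\pi$ fixes $\pi_h(p_l)$. This proves the claim, and Lemma \ref{frame} gives
\begin{equation}\label{stab}
|\St(U_j)|\le2^{o(n)}|P_j|.
\end{equation}

We now describe $G$ by the following data, chosen in this order.
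\begin{enumerate}
\item The coordinate orbits, the group $W$, the elements $h_i$ and the sequence $\mu_1,\dots,\mu_t$. There are $2^{O(n\log n)}$ choices, and they fix all the orders $|P_j|$.
\item The pair $(N,U)$. There are at most $2^{4\varepsilon n^2+O(n)}$ choices.
\item The elements $g_{p_1},\dots,g_{p_t}$. When $g_{p_j}$ is chosen, the group $U_{j-1}$ containing it is already determined. There are $n^{O(1)}$ choices for the vector $g_{p_j}(0)$, which has bounded weight, and then at most $|\St(U_{j-1})|$ choices for $g_{p_j}$. By (\ref{sum}) and (\ref{stab}), this gives at most $2^{(n^2+4a^2)/16+o(n^2)}$ choices in all.
\item At most $2n$ generators of $G_1$, each of weight at most $8M+4$. They exist by Lemma \ref{basic}, since $|G_1|\le2^{2n}$. They lie in $U_t$, and $|\St(U_t)|\le2^{o(n)}$, so there are $2^{o(n^2)}$ choices.
\end{enumerate}
These data determine $G=\bigcup_iG_1h_i$. As $\varepsilon>0$ is arbitrary, the theorem follows.
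\end{proof}

\begin{theorem}\label{main}
The following statements hold as $r\to\infty$, both for perfect codes of length $n=2^r-1$ and for extended perfect codes of length $n=2^r$.
\begin{enumerate}
\item The number of equivalence classes of transitive nonpropelinear codes is $2^{5n^2/64+o(n^2)}$.
\item The numbers of equivalence classes of transitive codes and of propelinear codes are both $2^{n^2/8+o(n^2)}$.
\item The proportion of nonpropelinear classes among the transitive ones is $2^{-3n^2/64+o(n^2)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound in statement 1 is Theorem \ref{lower}. The lower bound in statement 2 is the bound $2^{n^2/8-O(n\log n)}$ of \cite[Corollary 1]{KP} for propelinear perfect codes. It carries over to extended codes, since the extension of a propelinear code is propelinear and an equivalence class contains $2^{O(n\log n)}$ codes.

For the upper bounds, let $C$ be a transitive code and $G$ a Sylow 2-subgroup of $\Aut(C)$. As $|C|$ is a power of 2, the group $G$ is transitive on $C$, and so it determines $C$. If $C$ is perfect, we regard $G$ as a group of automorphisms of the extension of $C$. Let $n'=2^r$. Theorem \ref{upper} with length $n'$ and $a=n'/2$ gives the upper bound in statement 2. If $C$ is not propelinear, then $G$ has no regular subgroup, and Lemma \ref{split} allows us to take $a=n'/4$. This gives the upper bound in statement 1.

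Statement 3 follows from the other two.
\end{proof}

Informally, the two constants arise as follows. The exponent $n^2/8$ counts the coefficients of a quadratic form with one variable for each of the $n/2$ pairs of coordinates. By Lemma \ref{split}, the transitive group of a nonpropelinear code has to move about half of the pairs or more. The cheapest way to do so is by an involution moving half of them, and invariance under it leaves $5/8$ of the coefficients free.

\begin{thebibliography}{99}

\bibitem{AR} M. Ashford, O. Riordan, Counting racks of order $n$, Electron. J. Combin. 24(2) (2017) P2.32.

\bibitem{BL} G. M. Bergman, H. W. Lenstra, Jr., Subgroups close to normal subgroups, J. Algebra 127 (1989) 80--97.

\bibitem{BMRS} J. Borges, I. Yu. Mogilnykh, J. Rif\`a, F. I. Solov'eva, Structural properties of binary propelinear codes, Adv. Math. Commun. 6 (2012) 329--346.

\bibitem{BMRS2} J. Borges, I. Yu. Mogilnykh, J. Rif\`a, F. I. Solov'eva, On the number of nonequivalent propelinear extended perfect codes, Electron. J. Combin. 20(2) (2013) P37.

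\bibitem{DS} E. Detomi, P. Shumyatsky, On the commuting probability for subgroups of a finite group, Proc. Roy. Soc. Edinburgh Sect. A 152 (2022) 1551--1564; arXiv:2102.06983.

\bibitem{KP} D. S. Krotov, V. N. Potapov, Propelinear 1-perfect codes from quadratic functions, IEEE Trans. Inform. Theory 60 (2014) 2065--2068; arXiv:1301.0014.

\bibitem{MS} I. Yu. Mogilnykh, F. I. Solov'eva, Transitive nonpropelinear perfect codes, Discrete Math. 338 (2015) 174--182; arXiv:1411.2692.

\bibitem{MShom} I. Yu. Mogilnykh, F. I. Solov'eva, On separability of the classes of homogeneous and transitive perfect binary codes, Probl. Inf. Transm. 51 (2015) 139--147; arXiv:1412.3006.

\bibitem{Neu} P. M. Neumann, Two combinatorial problems in group theory, Bull. London Math. Soc. 21 (1989) 456--458.

\bibitem{PhelpsRifa} K. T. Phelps, J. Rif\`a, On binary 1-perfect additive codes: some structural properties, IEEE Trans. Inform. Theory 48 (2002) 2587--2592.

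\bibitem{Pot} V. N. Potapov, A lower bound for the number of transitive perfect codes, J. Appl. Ind. Math. 1 (2007) 373--379.

\bibitem{Rifa} J. Rif\`a, J. M. Basart, L. Huguet, On completely regular propelinear codes, in: AAECC-6, Lecture Notes in Comput. Sci. 357, Springer, 1989, 341--355.

\bibitem{RDT} C. M. Roney-Dougal, G. Tracey, Subgroups of symmetric groups: enumeration and asymptotic properties, arXiv:2503.05416.

\bibitem{Sch} G. Schlichting, Operationen mit periodischen Stabilisatoren, Arch. Math. (Basel) 34 (1980) 97--99.

\bibitem{Sims} C. C. Sims, Enumerating $p$-groups, Proc. London Math. Soc. (3) 15 (1965) 151--166.

\bibitem{Vas} Yu. L. Vasil'ev, On nongroup close-packed codes, Problemy Kibernet. 8 (1962) 337--339 (in Russian).

\end{thebibliography}

\end{document}
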